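# Rational skew representations of super Yangians, including the atypical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov realized the multiplicity spaces for $GL_{N+M}\supset GL_M$, as Yangian modules, by a fusion operator on mixed tensors. We extend his theorem to all irreducible rational representations of general linear supergroups. The fusion operator acquires a pole, whose order for non-skew shapes is the degree of atypicality. Every nonzero multiplicity space has an irreducible socle, the image of the leading Laurent coefficient of the fusion operator. If either representation is typical, an explicit Laurent coefficient gives the whole multiplicity space.

## 1. Introduction

### 1.1. Known results

Let $E=V\oplus U$, and let $L$ and $L'$ be irreducible rational representations of $GL(E)$ and $GL(U)$. Olshanski's homomorphism makes
$$H=\operatorname{Hom}_{\mathfrak{gl}(U)}(L',L)$$
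a module over the Yangian of $\mathfrak{gl}(V)$.

For ordinary vector spaces, Nazarov [N, Theorem 1.5] identified $H$ with the image of an explicit product of $R$-matrices on mixed tensors. The polynomial case goes back to Cherednik [C]. Later, Khoroshkin, Nazarov and Shapiro [KNS] realized all irreducible rational modules of the ordinary Yangian, and Hopkins and Molev [HM] constructed $q$-analogues of skew modules. Bulgakova and Ogievetsky [BO] developed a fusion procedure for semisimple walled Brauer algebras.

For superspaces, the identifications of $H$ known to me concern *covariant* $L$, that is, summands of $E^{\otimes r}$. Lu and Mukhin [LM] proved that these skew modules are irreducible and obtained them from the Drinfeld functor; see also [Lu, FLZ]. Molev [M] treated $U=\mathbb C^{m|0}$, $V=\mathbb C^{0|n}$. He noted that $H$ is then irreducible or zero for every $L$, and identified it for covariant $L$. Gould and Zhang [GZ] found branching rules for unitary $L$.

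We allow arbitrary superspaces $V,U$ and arbitrary $L,L'$. This case does not reduce to the covariant one by a determinant twist. Moreover, mixed tensors are not semisimple, Nazarov's operator can be singular, and $H$ can be reducible.

### 1.2. Notation

Spaces are finite-dimensional complex superspaces, and the sign rule applies throughout. Submodules are graded, and $\operatorname{Hom}$ includes odd maps. Assume $V\ne0$ and put
$$d=\operatorname{sdim}V,\qquad t=\operatorname{sdim}U,\qquad \delta=d+t.$$

**Tensors.** For $r=(r^+,r^-)$ let $W_r(Z)=(Z^*)^{\otimes r^-}\otimes Z^{\otimes r^+}$, with positions numbered $-r^-,\dots,-1,1,\dots,r^+$. Let $P$ be the flip. Let $Q$ be contraction followed by insertion of the canonical invariant tensor, which we call a *cup*. Thus $Q^2=(\operatorname{sdim}Z)Q$. The operator $Q_{ik}$ acts in positions $-i$ and $k$. A tensor is *traceless* if all contractions kill it. For a bipartition $\lambda=(\lambda^+,\lambda^-)$ put $|\lambda|=(|\lambda^+|,|\lambda^-|)$ and $W_\lambda=W_{|\lambda|}$.

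**Fusion operators.** Let $\Sigma_\theta$ be the symmetric group representation of skew shape $\theta$, with orthonormal Young basis $u_\Theta$. Put $f_\Theta=\sum_\sigma(u_\Theta,\sigma u_\Theta)\sigma$.

Let $\Omega=(\Omega^+,\Omega^-)$ be a pair of standard skew tableaux with $r^\pm$ boxes and contents $c^\pm_1,c^\pm_2,\dots$. Let $f_{\Omega^\pm}$ act on the positions $\pm1,\pm2,\dots$. Put $f_\Omega=f_{\Omega^-}f_{\Omega^+}$ and $A_\Omega(Z)=f_\Omega W_r(Z)$. Define
$$G^Z_\Omega(s)=\overrightarrow{\prod_k}\ \overrightarrow{\prod_i}\left(1-\frac{Q_{ik}}{s+c_i^-+c_k^+}\right),\qquad F^Z_\Omega(s)=G^Z_\Omega(s)f_\Omega .$$

**Yangians.** The Yangian $Y(V)$ is defined by
$$R(x-y)T_1(x)T_2(y)=T_2(y)T_1(x)R(x-y),\qquad R(x)=1-P/x,$$
with the matrix coproduct. It has modules $V(z)=V$ and $\overline V(z)=V^*$, on which $T(x)$ acts by $1-P/(x-z)$ and $1+Q/(x+z)$ respectively. The space $A_\Omega(V)$ is a submodule
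$$X_\Omega(z)=X^-\otimes X^+\subset \overline V(c^-_{r^-}+z)\otimes\cdots\otimes\overline V(c^-_1+z)\otimes V(c_1^+)\otimes\cdots\otimes V(c^+_{r^+}).$$

The evaluation homomorphism $\mathrm{ev}:Y(E)\to \mathrm U(\mathfrak{gl}(E))$ is normalized so that, on mixed tensors,
$$\mathrm{ev}\,T(x)=1+x^{-1}\Big(\sum_iQ_{0,-i}-\sum_kP_{0k}\Big).$$
Here $0$ denotes the auxiliary space. Olshanski's homomorphism $\psi:Y(V)\to Y(E)$ sends $T^V(x)^{-1}$ to the block $(T^E(x)^{-1})_{VV}$. Its image supercommutes with $\mathfrak{gl}(U)$.

**Labels.** We normalize the parity of an irreducible $GL(Z)$-module so that it is given by the action of the parity operator of $Z$. Let $I(L)$ be the injective hull of $L$. The *label* of $L$ is the bipartition $\lambda$ for which there is an embedding
$$I(L)\hookrightarrow A_\Lambda(Z),\qquad \Lambda\text{ of shape }\lambda,$$
taking $L$ into the traceless tensors. Lemma 4 shows that it exists and is unique. For even $Z$ it is the usual pair of partitions. In general it is the bipartition indexing the mixed tensor $I(L)$, which can be computed from the highest weight by the bijection in [H, Theorem 1.1], based on [BS].

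### 1.3. Results

**Theorem 1.** Let $z\in\mathbb C$ and $A_\Omega(V)\neq0$. Then $X_\Omega(z)$ has a unique irreducible submodule $S_\Omega(z)$. It is the image of every nonzero homomorphism $X^+\otimes X^-\to X^-\otimes X^+$. In particular, it is the image of the leading Laurent coefficient of $F_\Omega^V(s)$ at $s=d+z$.

This adapts arguments of Nazarov–Tarasov [NT] and Kang–Kashiwara–Kim–Oh [KKKO]. The main new results are the next two theorems.

**Theorem 2.** Let $L$ be any irreducible rational $GL(E)$-module, with label $\lambda$ and degree of atypicality $a$. For $\Lambda$ of shape $\lambda$, the function $(s-\delta)^aF^E_\Lambda(s)$ is regular and nonzero at $s=\delta$. The image of its value there is isomorphic to $L$.

Let $\mu$ be the label of $L'$. Make $H$ a $Y(V)$-module by
$$T(x)\mapsto g(x)\,\mathrm{ev}\,\psi(T(x)),\qquad g(x)=\prod_{\square\in\mu^+}\big(1-(x-c(\square))^{-2}\big)^{-1}.$$
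Let $H^{\rm inj}\subset H$ be the submodule of maps that extend to $I(L')\to L$. Its dimension is the multiplicity of $I(L')$, up to parity, as a direct summand of $L$.

**Theorem 3 (main theorem).** Let $L,L'$ be arbitrary, with labels $\lambda,\mu$, and let $a$ be the atypicality of $L$. Then $H=0$ unless $\mu^\pm\subset\lambda^\pm$. Assume these inclusions, and let $\Omega$ be any pair of standard tableaux of shapes $\lambda^\pm/\mu^\pm$.

**(a)** There is an embedding of $Y(V)$-modules $\iota:H\hookrightarrow X_\Omega(t)$. Hence, if $H\neq0$, its socle is the irreducible module $S_\Omega(t)$.

**(b)** The limit $F^0=\lim_{s\to\delta}(s-\delta)^aF^V_\Omega(s)$ exists, and $\iota(H^{\rm inj})=\operatorname{Im}F^0$. If $L$ or $L'$ is typical, then
$$H\cong\operatorname{Im}F^0,$$
and this module is irreducible or zero. In particular, this holds for all $L,L'$ when $U$ is purely even or purely odd.

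**(c)** If $L$ is semisimple over $GL(U)$, then $H$ is zero or isomorphic to $S_\Omega(t)$.

**(d)** Let $U$ be even and let $L'$ have highest weight $\kappa$. Let $\kappa^{\rm top}$ and $\kappa^{\rm bot}$ be the $U$-parts of the highest weights of $L$ for Borel subalgebras in which the basis of $U$ comes first and last, respectively. Then $H\ne0$ if and only if $\kappa_i^{\rm bot}\le\kappa_i\le\kappa_i^{\rm top}$ for all $i$.

For $V=\mathbb C^N$ and $U=\mathbb C^M$ we have $a=0$, and (b) is [N, Theorem 1.5]. Nazarov's additional scalar factors come from his normalization of the dual evaluation modules.

**Example.** Irreducibility fails in general. Take $V=\mathbb C^2$, $U=\mathbb C^{1|1}$, $L=\mathfrak{sl}(3|1)$ and $L'=\mathbb C$. Over $GL(U)$,
$$L\cong\mathfrak{gl}(U)\oplus U^{\oplus2}\oplus (U^*)^{\oplus2}\oplus\mathbb C^3,\qquad \mathfrak{gl}(U)=I(\mathbb C).$$
Thus $\dim H=4$ and $\dim H^{\rm inj}=1$. So $H$ is reducible, and it is indecomposable by (a).

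When both modules are atypical and the restriction is not semisimple, we do not determine the full composition series of $H$, or exactly when $H$ vanishes.

## 2. Preliminaries

We use Schur–Sergeev duality [BR] and the following known facts.

**(I) Invariant theory** [CW, BS]. Every $GL(Z)$-map $W_r(Z)\to W_{r'}(Z)$ is a linear combination of walled Brauer diagrams. Hence its restriction to traceless tensors is zero unless $r'=r+(j,j)$ with $j\ge0$. In that case the restriction is a combination of maps that insert $j$ cups and permute positions.

**(P) Projectives.** Projective and injective finite-dimensional rational modules coincide. They remain projective on restriction from $GL(E)$ to $GL(U)$. An irreducible module is projective exactly when it is typical. Every $I(L)$ is a summand of a mixed tensor space [H, Theorem 1.1].

**(Y) Young's orthogonal form.** Every Young basis vector generates $\Sigma_\theta$. For a non-skew shape, $f_\Theta$ is a nonzero multiple of a primitive idempotent.

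**(F) Fusion identities** [N, §§2.2–2.4, 3.2, 4.2, 5.1]. The following come from symmetric group identities and Yang–Baxter relations among $P$ and $Q$. They therefore hold for superspaces.

- The element $f_\Theta$ is a limit of the lexicographically ordered product $\prod_{i<j}R_{ij}(x_i-x_j)$ as the $x_i$ tend to the contents.
- The operator $G^V_\Omega(d+z)$ preserves $A_\Omega(V)$. Wherever it is defined, it intertwines $X^+\otimes X^-$ with $X^-\otimes X^+$. We identify the underlying spaces by the flip.
- For non-skew $\Lambda$, the Yangian acts through $\mathrm{ev}$ on each of the two factors of $X_\Lambda(0)$. Since $Q_{0,-i}P_{0k}=P_{0k}Q_{ik}$, the traceless tensors in $X_\Lambda(0)$ form a submodule on which it also acts through $\mathrm{ev}$.

**Lemma 4.** Every irreducible rational $GL(Z)$-module $L$ has exactly one label.

*Proof.* The choice of $\Lambda$ of a given shape is immaterial, since the elements $f_\Lambda$ are conjugate in the group algebra. Note that a map from $I(L)$ is injective as soon as it is nonzero on $L$.

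Embed $I(L)$ in a mixed tensor space with as few factors as possible. That space is a direct sum of spaces $A_\Lambda(Z)$, so $I(L)$ embeds in one of them. A contraction that is nonzero on $L$ would contradict minimality. So a label exists.

Let $j,j'$ be embeddings exhibiting labels $\lambda,\nu$, where $\nu$ has at most as many boxes as $\lambda$. Since $j$ splits, $j'=hj$ for some $GL(Z)$-map $h:W_\lambda\to W_\nu$. By (I), $|\nu|=|\lambda|$ and $h$ acts on $j(L)$ by an element of the group algebra. So $j'(L)$ lies in both the $\lambda$- and the $\nu$-isotypic component for the two symmetric groups. Hence $\lambda=\nu$. ∎

**Lemma 5.** No closed loop appears when $G_\Omega(s)$ is expanded in diagrams. Thus the coefficients of this expansion do not depend on the superspace.

*Proof.* Consider an ordered subproduct of the $Q_{ik}$. Orient the strands in positive positions towards the left of the product, and the others towards the right. This orientation is consistent at each $Q_{ik}$. A strand leaving the factor $(i,k)$ next meets a factor $(i',k)$ with $i'<i$, or a factor $(i,k')$ with $k'>k$. So $k-i$ strictly increases along each strand. ∎

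## 3. Proof of Theorem 1

Put $M=X^+$ and $N=X^-$, and let $c_1,\dots,c_r$ be the contents of $\Omega^+$. For a module $Z$ on which $T(x)$ acts rationally, consider
$$K^Z(w)=T_r(w+c_r)\cdots T_1(w+c_1)\quad\text{on }V^{\otimes r}\otimes Z.$$
By (F) and the defining relation, it preserves $M_0\otimes Z$, where $M_0$ is an auxiliary copy of $M$. We restrict it to this subspace.

This rational function is generically invertible. It and its inverse commute with module maps and preserve $M_0\otimes S$ for every submodule $S\subset Z$. Also $K^{Z\otimes Z'}=K^ZK^{Z'}$. The defining relation shows that $K^Z(w)$ intertwines $Z\otimes M(w)$ with $M(w)\otimes Z$, where $M(w)$ is $M$ with its parameters shifted by $w$.

**Step 1. The leading coefficient of $K^M(w)$ at $0$ is a multiple of the flip.**

The operator $K^M(w)(f_{\Omega^+}\otimes f_{\Omega^+})$ comes from an element of $\mathbb C(w)[S_{2r}]$ that is independent of $V$. Take $V$ even of dimension at least $2r$. The group algebra then acts faithfully, and $M\otimes M$ is irreducible [NT, Proposition 4.7 and Theorem 4.8]. (That paper uses the column tableau. The isomorphism class of $M$ is independent of the tableau, by the polynomial case of [N, Theorem 1.5].)

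By Schur's lemma, the leading coefficient in the group algebra is a nonzero multiple of the block transposition times $f_{\Omega^+}\otimes f_{\Omega^+}$. This proves the claim for every $V$.

The flip therefore preserves $M_0\otimes S$ for each submodule $S\subset M$, so $M$ is irreducible. Transposing $T(-x)$ in the auxiliary space gives an isomorphism $Y(V)\cong Y(V^*)$ that reverses the coproduct. It identifies $N$ with a shifted module of the same type as $M$. So $N$ is irreducible too.

**Step 2. Supports.**

For a submodule $0\ne S\subset N\otimes M$, let $\operatorname{supp}S\subset N$ be spanned by all $(1\otimes\xi)(v)$ with $v\in S$ and $\xi\in M^*$. The coproduct of $T_{ab}^{(j)}$ is $T_{ab}^{(j)}\otimes1$ plus terms whose first factor is $1$ or a generator of smaller degree. By induction on $j$, the support is a submodule. Hence $\operatorname{supp}S=N$.

**Step 3. The socle.**

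Let $\mathbf r$ be the leading coefficient of $K^N(w)^{-1}$ at $0$. It is a nonzero homomorphism $M\otimes N\to N\otimes M$. Up to a scalar, the leading coefficient of $K^{N\otimes M}(w)^{-1}$ is $P_{0M}\mathbf r_{0N}$. Thus every nonzero submodule $S\subset N\otimes M$ satisfies
$$\mathbf r_{0N}(M_0\otimes S)\subset P_{0M}(M_0\otimes S).$$
Apply all linear functionals to the factor $M$. This gives $\mathbf r(M\otimes\operatorname{supp}S)\subset S$, that is, $\operatorname{Im}\mathbf r\subset S$. So $\operatorname{Im}\mathbf r$ is the unique irreducible submodule.

Let $\varphi:M\otimes N\to N\otimes M$ be a nonzero homomorphism. It commutes with $K(w)^{-1}$, so
$$\varphi_{MN}\mathbf r_{0N}P_{0M}=P_{0M}\mathbf r_{0N}\varphi_{MN},\qquad\text{that is,}\qquad \varphi_{MN}\mathbf r_{0N}=\mathbf r_{MN}\varphi_{0N}.$$
Take images and apply all functionals to $M_0$. By Step 2, we get $\operatorname{Im}\varphi=\operatorname{Im}\mathbf r$.

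By (F), the leading coefficient at $d+z$ of $G^V_\Omega(s)$ restricted to $A_\Omega(V)$ is such a homomorphism. ∎

## 4. Proof of Theorem 2

Write $E=\mathbb C^{m|n}$ and $\varepsilon=s-\delta$. Let $\mathcal O$ be the ring of rational functions of $s$ regular at $\delta$. Fix $L\subset I(L)\subset A_\Lambda(E)$ with $L$ traceless.

We work with walled Brauer diagrams in which a loop has value $s$. Let $B$ be the diagram algebra of $W_\lambda$ over $\mathbb C(s)$, and let $B_{\mathcal O}$ be the $\mathcal O$-span of its diagrams. Let $\mathcal I$ be the ideal generated by the $Q_{ik}$. Setting $\varepsilon=0$ makes $B_{\mathcal O}$ act on $W_\lambda(E)$. An identity in $B$ can be checked on $W_\lambda(\mathbb C^N)$ at $s=N$, for all large $N$.

Let $p$ be the idempotent proportional to $f_\Lambda$, and put $e=G_\Lambda(s)p\in B$. For large $N$, the module $A_\Lambda(\mathbb C^N)$ contains the irreducible module with label $\lambda$ once. Its other constituents have labels $\nu\subsetneq\lambda$ [K]. By [N, Proposition 3.4 and Corollary 3.4], $e$ acts as $p$ followed by the projection onto that one constituent. Hence
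$$e^2=e=pep,\qquad e\mathcal I=\mathcal Ie=0.\tag{1}$$
By Lemma 5, replacing the diagrams in $e$ by their operators on $E$ gives a nonzero constant multiple of $F_\Lambda^E(s)$.

### 4.1. Central characters

Following [BS], up to a shift, put
$$\alpha_i(\nu)=\nu_i^+-i,\qquad\beta_j(\nu)=j-1-\delta-\nu_j^-\qquad(i,j\ge1).$$
Let $\mathcal A_\nu$ and $\mathcal B_\nu$ be the sets of these numbers. The function $\chi_\nu=1_{\mathcal A_\nu}+1_{\mathcal B_\nu}-1$ on $\mathbb Z$ has finite support.

If $L$ has standard highest weight $\omega$, put
$$\chi_L=1_{\{\omega_i-i\,:\,1\le i\le m\}}-1_{\{j-1-m-\omega_{m+j}\,:\,1\le j\le n\}}.$$
These two sets have exactly $a$ common elements, by the definition of atypicality. For the trivial module this function equals $\chi_\varnothing$.

The super Perelomov–Popov formula [Sc] gives the eigenvalues $g_k$ of the Gelfand invariants on $L$:
$$1-\sum_{k\ge0}\frac{g_k}{(u+\delta)^{k+1}}=\prod_{x\in\mathbb Z}\left(\frac{u-x-1}{u-x}\right)^{\chi_L(x)}.$$
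Taking logarithms expresses each $\sum_x x^k\chi_L(x)$ as a universal polynomial in $\delta$ and the $g_j$. The Gelfand invariants act on mixed tensors by diagrams with coefficients polynomial in the superdimension.

Consequently, for each $h\in\mathbb C[x]$ there is $z_h\in B_{\mathcal O}$ with the following eigenvalues. On $L$ it acts by $\sum_xh(x)(\chi_L-\chi_\varnothing)(x)$. On the $GL_N$-constituent with label $\nu$ it acts by the value at $s=N$ of
$$\zeta_h(\nu)=\sum_{i\ge1}\big[h(\alpha_i(\nu))-h(\alpha_i(\varnothing))+h(\beta_i(\nu)-\varepsilon)-h(\beta_i(\varnothing)-\varepsilon)\big].\tag{2}$$
Extend $z_h$ and $\zeta_h$ linearly to $h\in\mathcal O[x]$.

Checking at large $N$ gives $z_hp\equiv\zeta_h(\lambda)p\pmod{\mathcal I}$. Apply this at $\varepsilon=0$ to the traceless subspace $L$. As $h$ is arbitrary, we obtain $\chi_L=\chi_\lambda$. Therefore
$$|\mathcal A_\lambda\cap\mathcal B_\lambda|=m-a.\tag{3}$$

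### 4.2. The pole has order at most $a$

The indecomposable mixed tensor indexed by $\lambda$ is the image of an idempotent congruent to $p$ modulo $\mathcal I$. It is nonzero on $E$, since this idempotent fixes $L$. By the nonvanishing criterion of Comes and Wilson [CW, §1.2], $\lambda$ is therefore $(m|n)$-cross. This means that there are $i_0,j_0\ge0$ with
$$i_0+j_0=m,\qquad\lambda^+_{i_0+1}+\lambda^-_{j_0+1}\le n.$$
The inequality says that $\alpha_{i_0+1}(\lambda)<\beta_{j_0+1}(\lambda)$. So every element of $\mathcal A_\lambda\cap\mathcal B_\lambda$ appears in the list
$$\alpha_1(\lambda),\dots,\alpha_{i_0}(\lambda),\ \beta_1(\lambda),\dots,\beta_{j_0}(\lambda).$$
Call an entry *free* if it is not in this intersection. By (3), there are at most $a$ free entries.

We construct elements of $B_{\mathcal O}$ with prescribed eigenvalues on all $\nu\subset\lambda$. Truncate (2) at a sufficiently large index. All arguments of $h$ then lie in a finite set of nodes $\{x,\ x-\varepsilon: x\in\mathbb Z,\ |x|\le K\}$. Each node is congruent modulo $\varepsilon$ to exactly one other. So the Lagrange polynomial equal to $\varepsilon$ at one node and $0$ at the others belongs to $\mathcal O[x]$. After adding constants to the corresponding $z_h$, we obtain:

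- for each free $\alpha_i(\lambda)$, an element with eigenvalue $\varepsilon$ if $\alpha_i(\lambda)\in\mathcal A_\nu$, and $0$ otherwise;
- for each free $\beta_j(\lambda)$, an element with eigenvalue $\varepsilon$ if $\beta_j(\lambda)\in\mathcal B_\nu$, and $0$ otherwise.

In addition, for each $\nu\subset\lambda$ with $\chi_\nu\ne\chi_\lambda$, choose $h$ such that $\zeta_h(\lambda)-\zeta_h(\nu)$ is a unit of $\mathcal O$, and take the element $z_h-\zeta_h(\nu)$.

Let $z$ be the product of all these elements. Its eigenvalue on $\lambda$ is a unit times $\varepsilon^{a'}$, with $a'\le a$.

Suppose that its eigenvalue on some $\nu\subset\lambda$ is nonzero. Then $\chi_\nu=\chi_\lambda$. Every $\alpha$-entry of the list, free or not, lies in $\mathcal A_\nu$, and every $\beta$-entry lies in $\mathcal B_\nu$. Since $\alpha_i(\nu)\le\alpha_i(\lambda)$ and $\beta_j(\nu)\ge\beta_j(\lambda)$, the first $i_0$ of the $\alpha$'s and the first $j_0$ of the $\beta$'s agree for $\nu$ and $\lambda$.

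For both bipartitions, the remaining $\alpha$'s are at most $\alpha_{i_0+1}(\lambda)$, and the remaining $\beta$'s are at least $\beta_{j_0+1}(\lambda)$. These ranges are disjoint, so $\chi_\nu=\chi_\lambda$ forces $\nu=\lambda$.

It follows that $zp$ is a unit times $\varepsilon^{a'}e$. Hence
$$\varepsilon^ae\in B_{\mathcal O}.$$
Let $y$ be the operator on $W_\lambda(E)$ obtained from $\varepsilon^ae$ at $\varepsilon=0$.

### 4.3. The operator $y$ is nonzero

We compare orders of vanishing of traces, an idea used for modified traces in [HW].

Let $D_\nu(s)$ be the polynomial whose value at large $N$ is the dimension of the $GL_N$-module with label $\nu$. The diagrammatic trace of $e$ is $D_\lambda(s)$. For any sufficiently large fixed $k$, Weyl's dimension formula gives
$$D_\nu(s)=\mathrm{const}\cdot\prod_{\square\in\nu^+\sqcup\nu^-}(s-k+c(\square))\prod_{i,j\le k}\frac{\varepsilon+\alpha_i(\nu)-\beta_j(\nu)}{\varepsilon+\alpha_i(\varnothing)-\beta_j(\varnothing)}.$$
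So its order of vanishing at $\delta$ is $|\mathcal A_\nu\cap\mathcal B_\nu|-|\mathcal A_\varnothing\cap\mathcal B_\varnothing|$.

For the rectangle $\rho=((n^m),\varnothing)$ we have $|\mathcal A_\rho\cap\mathcal B_\rho|=m$. By (3),
$$\varepsilon^aD_\lambda/D_\rho\ \text{ is a unit of }\mathcal O.\tag{4}$$

Let $p_\rho$ be a Young idempotent of this shape, and put $\Pi=p_\rho E^{\otimes mn}$. It is nonzero by the hook condition. The evaluation map $\Pi\otimes\Pi^*\otimes I(L)\to I(L)$ is surjective, and it splits because $I(L)$ is projective. So $I(L)$ is a summand of $\Pi\otimes W'$ for some mixed tensor space $W'$.

Choose $GL(E)$-maps $u:W_\lambda(E)\to\Pi\otimes W'$ and $v$ in the opposite direction, such that $vu$ is a projection onto $I(L)$. By (I), represent them by complex combinations of diagrams with $u=(p_\rho\otimes1)u$ and $v=v(p_\rho\otimes1)$.

Since $p$ is primitive in the group algebra, $pvup\equiv cp\pmod{\mathcal I}$ for some $c\in\mathcal O$. Evaluation on $L$ gives $c(\delta)=1$. By (1), $evue=ce$. Therefore
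$$\operatorname{tr}(u\,\varepsilon^ae\,v)=c\,\varepsilon^aD_\lambda.$$
The partial trace of $u\,\varepsilon^ae\,v$ over the strands of $W'$ lies in $p_\rho\mathcal O[S_{mn}]p_\rho$. It therefore equals $bp_\rho$ with $b\in\mathcal O$. Then $bD_\rho=c\,\varepsilon^aD_\lambda$, so $b$ is a unit by (4).

At $\varepsilon=0$, the partial supertrace of $uyv$ is thus $b(\delta)\,\mathrm{id}_\Pi\ne0$. Hence $y\neq0$.

So $y$ is proportional to the leading coefficient of $F_\Lambda^E(s)$. By Theorem 1 applied to $E$, its image is the unique irreducible $Y(E)$-submodule of $X_\Lambda(0)$. By (F), $L$ is such a submodule. Thus $\operatorname{Im}y=L$. ∎

We also record that, by (1), $y=yp$ and $y$ kills every tensor containing an $E$-cup.

## 5. Proof of Theorem 3

Realize $L\subset I(L)\subset A:=A_\Lambda(E)$ and $L'\subset I(L')\subset A_\Upsilon(U)$, with $L$ and $L'$ traceless. Here $\Upsilon$ has shape $\mu$. If $\mu\subset\lambda$, choose $\Lambda$ to be $\Upsilon$ followed by $\Omega$, and put $X=X_\Omega(t)$.

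Grade $W_\lambda(E)$ by *$U$-degree*, the pair counting the factors from $U$ and from $U^*$. The subspace $A$ is graded. Call the positions $-|\mu^-|,\dots,-1,1,\dots,|\mu^+|$ *inner*, and the others *outer*. As in [N], let
$$J:W_\lambda(E)\to W_{|\lambda|-|\mu|}(V)\otimes W_\mu(U)$$
be the projection onto tensors with $U$ or $U^*$ in the inner positions and $V$ or $V^*$ in the outer ones.

### 5.1. Two lemmas

Two copies of $GL(U)$ act on $A$, on the negative and the positive positions separately. Let $A[\mu]$ be the isotypic component of type $A_\Upsilon(U)$ for this semisimple action.

**Lemma 6.** We have $A[\mu]=0$ unless $\mu\subset\lambda$. In that case $J(A)\subset X\otimes A_\Upsilon(U)$, and $J$ is injective on $A[\mu]$.

*Proof.* The two sets of positions can be treated separately, so consider ordinary partitions $\lambda,\mu$ of $l,k$. Evaluation at $u_\Lambda$ identifies $\operatorname{Hom}_{S_l}(\Sigma_\lambda,E^{\otimes l})$ with $f_\Lambda E^{\otimes l}$. The same holds for skew shapes, by (Y).

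The degree $k$ part of $E^{\otimes l}$ is induced from $U^{\otimes k}\otimes V^{\otimes(l-k)}$. By Frobenius reciprocity, the degree $k$ part of $f_\Lambda E^{\otimes l}$ is
$$\bigoplus_{\nu\subset\lambda,\ |\nu|=k}\operatorname{Hom}_{S_k}(\Sigma_\nu,U^{\otimes k})\otimes\operatorname{Hom}_{S_{l-k}}(\Sigma_{\lambda/\nu},V^{\otimes(l-k)}).$$
This is its isotypic decomposition under $GL(U)$. The map $J$ becomes evaluation at $u_\Upsilon\otimes u_\Omega$, which generates $\Sigma_\mu\otimes\Sigma_{\lambda/\mu}$. All assertions follow. ∎

**Lemma 7.** Assume $\mu\subset\lambda$, and let $\xi:W_\mu(U)\to A$ be a $\mathfrak{gl}(U)$-map. There is a unique $[\xi]\in X$ with
$$J\xi(v)=[\xi]\otimes v\qquad(v\in L').$$
If $\xi$ takes values in $U$-degree $|\mu|$, then
$$[G^E_\Lambda(s)\xi]=G^V_\Omega(s)[\xi].\tag{5}$$
Every element of $X$ equals $[\xi]$ for some $\xi$ with values in this degree.

*Proof.* By (I), the components of $J\xi$ act on $L'$ by elements of the group algebra. They take $L'\subset A_\Upsilon(U)$ into $A_\Upsilon(U)$, by Lemma 6. Since $f_\Upsilon$ is proportional to a primitive idempotent, they act by scalars. This proves the first claim.

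For (5), write $G^E_\Lambda=G_1G_{\rm out}$, where $G_{\rm out}$ consists of the factors with both positions outer. This rearrangement only interchanges commuting factors. Each term of $G_1-1$ begins on the left with some $Q_{ik}$ having at least one inner position.

If exactly one of its positions is inner, then $JQ_{ik}=0$. If both are inner, the corresponding term of $JG^E_\Lambda\xi$ factors through a sum of copies of $W_{|\mu|-(1,1)}(U)$. It then vanishes on $L'$ by (I). Thus $JG^E_\Lambda\xi=JG_{\rm out}\xi$ on $L'$.

The operator $G_{\rm out}$ does not change the inner factors. A tensor of $U$-degree $|\mu|$ whose inner factors all come from $U,U^*$ has only outer factors from $V,V^*$. Hence $JG_{\rm out}\xi=JG_{\rm out}J\xi$. By Lemma 5, this equals $G^V_\Omega J\xi$, which proves (5).

Finally, take $\xi(v)=f_\Lambda(w\otimes v)$, with a $V$-tensor $w$ in the outer positions. Since $Jf_\Lambda J=f_\Omega\otimes f_\Upsilon$ [N, §2.3], the vector $[\xi]$ is a fixed nonzero multiple of $f_\Omega w$. ∎

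### 5.2. Proof of (a)

By (P), $I(L)$ is injective over $GL(U)$. So every $\varphi\in H$ extends to a map $\xi:W_\mu(U)\to I(L)\subset A$. When $\mu\subset\lambda$, define $\iota(\varphi)=[\xi]$. Then $J\varphi(v)=\iota(\varphi)\otimes v$, so $\iota$ is linear and independent of the extension.

**Injectivity.** Let $\varphi\ne0$. The identity matrix in $\mathfrak{gl}(U)$ acts on $L'$ by a scalar. So the $U$-degrees occurring in $\varphi$ differ by multiples of $(1,1)$. Let $\varphi_0$ be its component of lowest degree $r$.

An $E$-contraction is the sum of a $U$-contraction, which lowers the degree, and a $V$-contraction, which preserves it. Since $L$ is traceless, all $U$-contractions kill $\varphi_0$.

Decompose the degree $r$ part of $W_\lambda(E)$ into copies of $W_r(U)$, and these into spaces $A_{\Upsilon'}(U)$. Each nonzero component of $\varphi_0$ has traceless image. It also extends to $I(L')$, and the extension is necessarily injective. So the shape of $\Upsilon'$ is a label of $L'$. By Lemma 4 it is $\mu$.

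Hence $r=|\mu|$ and $\varphi_0(L')\subset A[\mu]$. Lemma 6 now gives $\mu\subset\lambda$ and $J\varphi=J\varphi_0\ne0$. We have also shown that no element of $H$ has a component of degree below $|\mu|$.

**Equivariance.** By (F), the evaluation action on $L$ is the restriction of the tensor product action $T^E(x)=R^-R^+$, where $R^\pm$ involves the positions of sign $\pm$. Therefore
$$(T^E(x)^{-1})_{VV}=((R^+)^{-1})_{VV}((R^-)^{-1})_{VV}+((R^+)^{-1})_{VU}((R^-)^{-1})_{UV}.$$
The second term raises the $U$-degree by $(1,1)$. So $J$ kills its value on $\varphi(L')$. We compute the first term by following the auxiliary vector, as in [N, §5.2].

The factors of $(R^+)^{-1}$ are
$$\frac{1+P_{0k}/(x-c)}{1-(x-c)^{-2}},\qquad c=c_k^+(\Lambda),$$
and the inner ones act first. The auxiliary vector starts in $V$. The first flip at an inner position would leave a vector of $V$ there, which $J$ kills. So the inner factors contribute only the scalar $g(x)$. The outer factors contribute the inverse of $T(x)$ on $X^+$.

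The factors of $(R^-)^{-1}$ are
$$1-\frac{Q_{0,-i}}{x+c+\delta},\qquad c=c_i^-(\Lambda),$$
and the outer ones act first. In a term surviving $J$, the auxiliary vector stays in $V$ through the outer positions. A $Q$ at an inner position would put it in $U$, and no later factor could return it to $V$. So the inner factors contribute $1$. Since $\delta=d+t$, each outer factor becomes the inverse of $1+Q/(x+c+t)$ for the space $V$.

Thus $(T^E(x)^{-1})_{VV}$ acts on $\iota(\varphi)$ as $g(x)T(x)^{-1}$ acts on $X$. This is the required equivariance. The assertion about the socle follows from Theorem 1.

### 5.3. Proof of (b)

Let $\xi:W_\mu(U)\to A$ be a $\mathfrak{gl}(U)$-map with values in degree $|\mu|$. By Section 4, $\varepsilon^aG_\Lambda^E(s)$ is regular on $A$ at $\varepsilon=0$, with value $y$. Lemma 7 shows that $\varepsilon^aG^V_\Omega(s)$ is regular on $X$, and that
$$\iota(y\xi|_{L'})=\big(\varepsilon^aG^V_\Omega(s)[\xi]\big)\big|_{\varepsilon=0}.\tag{6}$$
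So $F^0$ exists. The map $y\xi$ has values in $L$ and is defined on $I(L')$. Hence $\operatorname{Im}F^0\subset\iota(H^{\rm inj})$.

Conversely, suppose that $\varphi$ extends to $I(L')\to L$. Since $I(L')$ is projective, the extension lifts through the surjection $y:W_\lambda(E)\to L$. Extend the lift to a $\mathfrak{gl}(U)$-map $\eta:W_\mu(U)\to W_\lambda(E)$.

By (I), on $L'$ the map $\eta$ is a sum of operations that insert $U$-cups and fixed $V$-tensors, and then permute positions. Each $U$-cup is an $E$-cup minus a $V$-cup, and $y$ kills $E$-cups. We may therefore replace each $U$-cup by minus a $V$-cup without changing $y\eta|_{L'}$.

The resulting map has values in degree $|\mu|$. Composing it with $p$ gives a map $\xi$ as above, with $\varphi=y\xi|_{L'}$. By (6), $\iota(\varphi)\in\operatorname{Im}F^0$.

If $L'$ is typical, then $I(L')=L'$. If $L$ is typical, it is injective over $GL(U)$. In both cases $H=H^{\rm inj}$. Finally, a nonzero $F^0$ is the leading coefficient of $F^V_\Omega(s)$, so its image is irreducible by Theorem 1.

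### 5.4. Proof of (c)

Choose a homogeneous basis adapted to $V\oplus U$, and let $\mathrm{st}$ denote supertransposition. The rule $(\mathrm{st}\otimes\tau)T(x)=T(x)$ defines an anti-automorphism $\tau$ of each Yangian. It reverses the coproduct, commutes with $\psi$, and descends through $\mathrm{ev}$.

Write $Z^\tau$ for the dual of a module $Z$, with action twisted by $\tau$. This duality preserves highest weights. It therefore fixes all finite-dimensional irreducible modules, for the Lie superalgebras and for the Yangians [Z]. In particular, $X^\tau\cong X^+\otimes X^-$.

Transposition identifies $H$ with $\operatorname{Hom}_{\mathfrak{gl}(U)}(L,L')$, whose right action is made into a left action by $\tau$. If $L$ is semisimple over $GL(U)$, composition pairs this space perfectly with $H$. Thus $H\cong H^\tau$. The homomorphism
$$X^+\otimes X^-\cong X^\tau\twoheadrightarrow H^\tau\cong H\hookrightarrow X$$
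has image $\iota(H)$. By Theorem 1, this image is zero or $S_\Omega(t)$.

### 5.5. Proof of (d)

Write $U_\kappa$ for the irreducible $GL(U)$-module of highest weight $\kappa$. The identity matrix of $U$ grades $L$ and $\mathfrak{gl}(E)$. The components $\mathfrak g_{-1}=V\otimes U^*$ and $\mathfrak g_1=U\otimes V^*$ are abelian Lie superalgebras.

The top and bottom components of $L$ are irreducible over $\mathfrak{gl}(U)\oplus\mathfrak{gl}(V)$. They have the form
$$L_{\rm top}=U_{\kappa^{\rm top}}\otimes C,\qquad L_{\rm bot}=U_{\kappa^{\rm bot}}\otimes C'.$$
Moreover $L=S(\mathfrak g_{-1})L_{\rm top}=S(\mathfrak g_1)L_{\rm bot}$. Pieri's rule gives the necessity of the inequalities.

For sufficiency, put $k=\sum_i(\kappa^{\rm top}_i-\kappa_i^{\rm bot})$. The action map
$$V^{\otimes k}\otimes(U^*)^{\otimes k}\otimes U_{\kappa^{\rm top}}\otimes C\longrightarrow L_{\rm bot}\tag{7}$$
is surjective and invariant under simultaneous permutations of the two tensor powers.

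By Schur–Weyl duality, after dualizing and twisting by a power of $\det_U$, the space
$$\Sigma=\operatorname{Hom}_{GL(U)}\big(U_{\kappa^{\rm bot}},(U^*)^{\otimes k}\otimes U_{\kappa^{\rm top}}\big)$$
is a skew representation of $S_k$. Its Young basis is indexed by chains of dominant weights from $\kappa^{\rm top}$ to $\kappa^{\rm bot}$, with one coordinate lowered by $1$ at each step.

The elements $\eta\in\Sigma$ for which (7) kills $V^{\otimes k}\otimes\operatorname{Im}\eta\otimes C$ form a proper $S_k$-submodule. By (Y), this submodule contains no Young basis vector.

Any dominant $\kappa$ satisfying the inequalities lies on some chain, say at step $j$. The corresponding Young vector factors through $(U^*)^{\otimes(k-j)}\otimes U_\kappa$, for a copy of $U_\kappa$ in $(U^*)^{\otimes j}\otimes U_{\kappa^{\rm top}}$. Hence $V^{\otimes j}\otimes U_\kappa\otimes C$ has nonzero image in $L$. So $U_\kappa$ occurs in $L$, and $H\neq0$. ∎
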